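# Quasi-incompressible Navier–Stokes/Cahn–Hilliard flows with logarithmic and general singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei, Fei, Liu and Wu proved that the Navier–Stokes/Cahn–Hilliard system with mass-averaged velocity has global weak solutions on $\mathbb T^3$, for one particular viscosity law and for potentials growing at least like $(1-\phi^2)^{-3/2}$. We prove global existence for every semiconvex potential on $[-1,1]$, including the logarithmic and double obstacle potentials. We allow general viscosities and mobilities, phase transition, and bounded domains with Navier slip. In this generality the pressure may contain a measure carried by the pure phases. This measure vanishes whenever $\sqrt{|F'|}$ is non-integrable at both endpoints, which lowers the exponent $3/2$ to $1$. We also prove weak–strong uniqueness, and show that for the logarithmic potential the measure cannot in general be omitted.

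## 1. Introduction and results

### 1.1 The system

Let $d\in\{2,3\}$, and let $\Omega$ be $\mathbb T^d$ or a smooth bounded connected domain in $\mathbb R^d$. On the torus, all boundary terms and conditions are to be ignored. Fix $0<\rho_1<\rho_2$ and put
$$\rho=\rho_1\frac{1+\phi}2+\rho_2\frac{1-\phi}2,\qquad \alpha=\frac{\rho_2-\rho_1}{\rho_2+\rho_1},\qquad \zeta=\frac2{\rho_2-\rho_1},$$
so that $\zeta\rho=\alpha^{-1}-\phi$. We study
$$\begin{aligned}
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p&=\operatorname{div}S-\phi\nabla\mu+f,\\
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t\phi+\operatorname{div}(\phi u)&=\operatorname{div}(m(\phi)\nabla q)-\kappa q,\qquad q=\mu+\alpha p,\\
\mu&=-\Delta\phi+F'(\phi).
\end{aligned}\tag{1.1}$$
Here $S=S(\phi,Du)=2\nu(\phi)Du+\lambda(\phi)(\operatorname{div}u)I$, and $Du$ is the symmetric gradient. The initial data are $(u_0,\phi_0)$, with $\rho_0=\rho(\phi_0)$. On $\partial\Omega$ we impose
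$$u\cdot n=0,\qquad (Sn+\gamma u)_{\rm tan}=0,\qquad \partial_n\phi=\partial_nq=0.$$
For $\kappa=0$ this is the model of [14] studied in [8]. For $\kappa>0$ it is, up to normalization of constants, the phase transition model of Aki, Dreyer, Giesselmann and Kraus [3].

We assume throughout:

* **(A1)** $\nu,\lambda,m\in C([-1,1])$, with $\nu>0$, $\lambda+2\nu/d\ge0$ and $m>0$. The constants $\kappa,\gamma$ are nonnegative.
* **(A2)** $F(s)=\Psi(s)-\frac\omega2s^2$ with $\omega\in\mathbb R$. The function $\Psi:\mathbb R\to(-\infty,\infty]$ is convex, lower semicontinuous, finite on $(-1,1)$ and infinite outside $[-1,1]$.
* **(A3)** $0<T<\infty$, $f\in L^2((0,T)\times\Omega)$, $u_0\in L^2$, $\phi_0\in H^1$ and $\Psi(\phi_0)\in L^1$. The mean $\bar\phi$ of $\phi_0$ lies in $(-1,1)$.

Assumption (A2) covers $(1-s^2)^{-\beta}$ for all $\beta>0$, the double obstacle potential, and the logarithmic potential
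$$\Psi_{\log}(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s),\qquad \Psi_{\log}(\pm1)=2\ln 2.$$

### 1.2 Previous results

To my knowledge, the best existence result for (1.1) is that of M. Fei, X. Fei, Liu and Wu [8, Theorem 1.4]. They take $\Omega=\mathbb T^3$, $S=\rho Du$, $m=1$, $\kappa=0$ and $f=0$. They assume that $\Psi\in C^2(-1,1)$, that $\Psi''>0$ is monotone near $\pm1$, and that
$$\liminf_{|s|\to1}(1-s^2)^\beta\Psi(s)>0\quad\text{for some }\beta\ge3/2.$$
They obtain global weak solutions with $p,\mu\in L^1$. In two dimensions they need $\beta>1$. They list as open the logarithmic potential, the optimal range of $\beta$, and the existence of weak solutions for the model of [3].

Earlier results need a regular potential and a strengthened gradient energy: see Abels [1] for the Lowengrub–Truskinovsky model, and Fei, Fei, Han and Liu [7] for (1.1). The logarithmic potential has been treated in the absence of inertia, by Abels, Garcke and Wittmann [2] for Stokes flow and by Han and Sarkar [11] for Darcy flow.

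### 1.3 Weak solutions

Write $Q=[0,T)\times\overline\Omega$, $Q_t=[0,t]\times\overline\Omega$ and $L^rY=L^r(0,T;Y)$, and similarly $W^{1,r}Y$. The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Put
$$V=\{v\in H^1(\Omega)^d:v\cdot n=0\},\qquad H^2_n=\{\eta\in H^2:\partial_n\eta=0\},\qquad \mathcal W=L^\infty(Q)\cap W^{1,1}L^2.$$

For $\eta\in\mathcal W$ we always use the Borel representative
$$\eta(t,x)=\eta(0,x)+\int_0^t\partial_t\eta(s,x)\,ds.$$
It is absolutely continuous in $t$ for a.e. $x$, and it is unique up to a set $[0,T)\times Z$ with $Z$ Lebesgue-null.

Call a finite signed Borel measure $\xi$ on $Q$ **admissible** if $|\xi|([0,T)\times Z)=0$ for every Lebesgue-null Borel set $Z\subset\overline\Omega$. For such $\xi$ and $\eta\in\mathcal W$, the product $\eta\xi$ is well defined. We identify integrable functions with measures.

The continuity equation is equivalent to
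$$\partial_t\phi=\zeta\operatorname{div}(\rho u)=\zeta\rho\operatorname{div}u-u\cdot\nabla\phi.\tag{1.2}$$
Given (1.2), the third equation of (1.1) with its boundary condition has the weak form
$$(m(\phi)\nabla q,\nabla\eta)+\kappa(q,\eta)=\alpha^{-1}(u,\nabla\eta)\qquad\text{for all }\eta\in H^1.\tag{1.3}$$
Let $q[\phi,u]$ be its unique solution with mean zero. When $\kappa=0$, this normalization only fixes an additive function of time in $p$. Define
$$\mathcal A(\phi;u,v)=(S(\phi,Du),Dv)+\gamma\int_{\partial\Omega}u\cdot v+\alpha^{-1}(\nabla q[\phi,u],v),$$
$$E(u,\phi)=\int_\Omega\tfrac12\rho|u|^2+\tfrac12|\nabla\phi|^2+F(\phi).$$
The form $\mathcal A$ is bilinear in $(u,v)$. If $D^0u$ denotes the trace-free part of $Du$, then (1.3) shows that $\mathcal A(\phi;u,u)$ is the physical dissipation:
$$\mathcal A(\phi;u,u)=\int_\Omega 2\nu|D^0u|^2+\big(\lambda+\tfrac{2\nu}d\big)(\operatorname{div}u)^2+m|\nabla q|^2+\kappa q^2+\gamma\int_{\partial\Omega}|u|^2.\tag{1.4}$$

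**Definition.** A *weak solution* is a quadruple $(u,\phi,\mu,p)$ with the following properties.

1. We have $u\in L^\infty L^2\cap L^2V$, $\phi\in L^\infty H^1\cap L^2H^2_n\cap W^{1,4/3}L^2$, $|\phi|\le1$ and $\Psi(\phi)\in L^\infty L^1$. Equation (1.2) holds a.e., and $\phi(0)=\phi_0$.

2. We have $\mu+\alpha p=q[\phi,u]$ and
$$\mu=-\Delta\phi-\omega\phi+\xi,\qquad \xi=\xi^a+\sigma_+-\sigma_-.$$
Here $\xi^a\in L^1(Q)$ and $\xi^a\in\partial\Psi(\phi)$ a.e. The *contact measures* $\sigma_\pm\ge0$ are admissible, singular with respect to Lebesgue measure, and concentrated on $\{\phi=\pm1\}$.

3. For every vector field $\varphi\in C_c^\infty(Q)$ with $\varphi\cdot n=0$,
$$\begin{aligned}
&-(\rho_0u_0,\varphi(0))-\iint\big(\rho u\cdot\partial_t\varphi+\rho u\otimes u:\nabla\varphi-S:D\varphi+f\cdot\varphi\big)+\gamma\int_0^T\!\!\int_{\partial\Omega}u\cdot\varphi\\
&\qquad=\int_Q\operatorname{div}\varphi\,d(p+\phi\mu)+\iint\Big(\nabla\phi\otimes\nabla\phi:\nabla\varphi-\big(\tfrac12|\nabla\phi|^2+F(\phi)\big)\operatorname{div}\varphi\Big).
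\end{aligned}$$

4. For a.e. $t$,
$$E(u(t),\phi(t))+\int_0^t\mathcal A(\phi;u,u)\le E(u_0,\phi_0)+\int_0^t(f,u).$$

Item 3 is the weak formulation of [8]. By (1.2), the mean of $\phi(t)$ equals $\bar\phi$ for all $t$.

If $\Psi\in C^1(-1,1)$ and $\Psi'(s)\to\pm\infty$ as $s\to\pm1$, then $\partial\Psi(\pm1)=\emptyset$. Item 2 then gives $|\phi|<1$ a.e. and $F'(\phi)\in L^1(Q)$, and $\mu=-\Delta\phi+F'(\phi)$ holds as an identity of measures on $\{|\phi|<1\}$. This applies to $\Psi_{\log}$.

### 1.4 New results

**Theorem 1 (existence).** *Under (A1)–(A3) there is a weak solution. The norms listed in item 1, and $\|q\|_{L^\infty H^1}$, are bounded by a constant that depends on the data in (A3) only through $E(u_0,\phi_0)$, $\|f\|_{L^2(Q)}$ and $T$.*

**Theorem 2 (vanishing of the contact measures).** *Every weak solution has the following properties, and the symmetric ones at $-1$.*

*(a) If $\Psi(1)=\infty$, then $\sigma_+(\{t\}\times\overline\Omega)=0$ for every $t$.*

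*(b) If $\int_0^1\sqrt{|\Psi'(s)|}\,ds=\infty$, then $\max_{0\le t\le T}\phi(t,x)<1$ for a.e. $x$, and $\sigma_+=0$.*

**Corollary.** *Suppose that*
$$\int_{-1}^0\sqrt{|\Psi'|}=\int_0^1\sqrt{|\Psi'|}=\infty.\tag{1.5}$$
*This holds whenever $\limsup(1-s^2)\Psi(s)>0$ at both endpoints, in particular for $(1-s^2)^{-\beta}$ with $\beta\ge1$. Then there is a weak solution with $\mu,p\in L^1(Q)$ and $|\phi|<1$ a.e. In particular, [8, Theorem 1.4] holds with the same conclusion for every convex $\Psi\in C^1(-1,1)$ satisfying (1.5).*

**Theorem 3 (weak–strong uniqueness).** *Let $\Psi\in C^3(-1,1)$, $\nu,\lambda,m\in C^1([-1,1])$ and $T_0\le T$. Let $(\tilde u,\tilde\phi)\in C^4([0,T_0]\times\overline\Omega)$, with $|\tilde\phi|<1$, solve (1.1) and the boundary conditions. Then every weak solution with the same initial data and force coincides with $(\tilde u,\tilde\phi)$ on $[0,T_0)$.*

**Theorem 4 (the contact measures are necessary).**

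*(a) Suppose $\Psi(1)<\infty$ and $f=0$. There are smooth data satisfying (A3) for which every weak solution has $\sigma_+(\{0\}\times\overline\Omega)>0$.*

*(b) Let $\Psi=\Psi_{\log}$ and let $\nu,\lambda,m$ be smooth. There are smooth data with $\max|\phi_0|<1$, a force $f\in\bigcap_{r<\infty}L^rL^\infty$, and a time $t_*\in(0,T)$ such that every weak solution has $\sigma_+(\{t_*\}\times\overline\Omega)>0$.*

Thus the logarithmic problem has global weak solutions for all data in (A3), but the same statement with $p\in L^1(Q)$ is false. Theorems 2(a) and 4(a) show that $\sigma_+$ can charge a time slice if and only if $\Psi(1)<\infty$.

I do not know whether the contact measures vanish for $0<\beta<1$, or for $\Psi_{\log}$ when both $f=0$ and $|\phi_0|<1$ a.e. The datum in Theorem 4(a) contains a ball of pure phase. No-slip boundary conditions are not treated.

### 1.5 Method

We use a single Galerkin approximation for the *momentum* $\rho u$ and project the equation for the *velocity*. The three test fields we need then all lie in the Galerkin space. The conservative momentum equation is recovered by an inner variation. Theorem 2 rests on admissibility and needs no equi-integrability estimate.

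Several ideas come from earlier work. The elimination of $p$ and the Bogovskiĭ test follow [7, 8]. Testing with the density gradient is due to Bresch, Desjardins and Lin [5]; we observe that here it needs no relation between the viscosities. Measure-valued reactions appear in congested flows [12] and in constrained equations with inertia [4, 13], and our splitting of $\xi$ follows Brézis [6]. Theorem 3 combines the relative energy for Korteweg fluids [10] with a relative pressure estimate in the spirit of Feireisl, Lu and Novotný [9].

## 2. Preliminaries

Adding an affine function to $\Psi$ changes $\mu$, $p$ and $E$ by constants. We therefore assume $\Psi\ge0=\Psi(0)$. We write $L\eta=\Delta\eta+\omega\eta$.

### 2.1 Spaces and inequalities

Let $1,e_1,e_2,\dots$ be an orthogonal basis of $L^2$ consisting of Neumann (or periodic) eigenfunctions of $\Delta$. Its span is dense in $H^2_n$, hence in $C(\overline\Omega)$.

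For $\eta\in L^2$ with mean $\bar\eta$, put $\mathcal B\eta=\nabla h$, where $\Delta h=\eta-\bar\eta$ and $\partial_nh=0$. The operator $\mathcal B$ is bounded from $L^2$ to $V$ and from $H^1$ to $H^2$. For $v\in V$, the field $\mathcal B\operatorname{div}v$ is the $L^2$-orthogonal projection of $v$ onto gradients.

Smooth fields are dense in $V_0=\{v\in V:\operatorname{div}v=0\}$: approximate in $H^1$ by smooth fields and apply the Helmholtz projection. Choose smooth $v_1,v_2,\dots\in V_0$ with dense span, and set
$$Y_N=\operatorname{span}\{e_i:i\le N\},\qquad X_N=\nabla Y_N+\operatorname{span}\{v_i:i\le N\},\qquad X=\bigcup_NX_N.$$
Then $X$ is dense in $V$ and in $L^2$. Moreover $\operatorname{div}X_N=Y_N$ and $\mathcal BY_N\subset X_N$.

For $\phi\in H^2_n$ with $|\phi|\le1$ we have $\int|\nabla\phi|^4=-\int\phi\operatorname{div}(|\nabla\phi|^2\nabla\phi)$. With elliptic regularity this gives
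$$\|\nabla\phi\|_{L^4}^2+\|\nabla\phi/\rho\|_{H^1}\le C\|\Delta\phi\|.\tag{2.1}$$
Consequently
$$\|\rho v\|_{H^1}+\|v/\rho\|_{H^1}\le C(1+\|\Delta\phi\|^{1/2})\|v\|_{H^1}.\tag{2.2}$$

For smooth $u\in V$ and smooth $\eta$,
$$\int_\Omega(u\cdot\nabla u-u\operatorname{div}u)\cdot\nabla\eta+\int_\Omega\eta\big(\nabla u:\nabla u^{\top}-(\operatorname{div}u)^2\big)=-\int_{\partial\Omega}\eta\,u\cdot(u\cdot\nabla n).\tag{2.3}$$
This follows from the divergence theorem and $u\cdot\nabla(u\cdot n)=0$ on $\partial\Omega$.

Since $2|D^0u|^2=|\nabla u|^2+\nabla u:\nabla u^\top-\frac2d(\operatorname{div}u)^2$, taking $\eta=1$ gives
$$2\|D^0u\|^2\ge\|\nabla u\|^2-C\|u\|^2_{L^2(\partial\Omega)}\ge\tfrac12\|\nabla u\|^2-C\|u\|^2.$$
This extends to $V$ by density. Also $\|q[\phi,u]\|_{H^1}\le C\|u\|$ by (1.3). Hence, uniformly in $|\phi|\le1$ and for $u,v\in V$,
$$|\mathcal A(\phi;u,v)|\le C\|u\|_{H^1}\|v\|_{H^1},\qquad \mathcal A(\phi;u,u)\ge c\|u\|_{H^1}^2-C\|u\|^2.\tag{2.4}$$

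### 2.2 Testing against admissible measures

**Lemma 5.** *Let $\eta_k\to\eta$ in $W^{1,1}L^2$, with $\eta_k$ bounded in $L^\infty(Q)$. Then $\eta_k\to\eta$ in $L^1(|\xi|)$ for every admissible $\xi$.*

*Proof.* We have $\|\sup_t|\eta_k-\eta|\|\le C\|\eta_k-\eta\|_{W^{1,1}L^2}$. So every subsequence has a further subsequence that converges uniformly in $t$ for a.e. $x$, hence $|\xi|$-a.e. Apply dominated convergence. ∎

Let
$$\mathcal T=\{\psi\in L^4V\cap W^{1,1}L^2:\ \operatorname{div}\psi\in\mathcal W,\ \psi=0\text{ near }t=T\}.$$

**Lemma 6.** *Let $a_0\in L^2$, $a\in L^\infty L^2$ and $\mathcal G\in L^{4/3}V'$, and put*
$$\ell(\psi)=(a_0,\psi(0))+\int_0^T(a,\partial_t\psi)+\langle\mathcal G,\psi\rangle\,dt.$$
*Let $\pi$ be a finite signed Borel measure on $Q$. Suppose that $\int\operatorname{div}\psi\,d\pi=\ell(\psi)$ for all $\psi=\theta v$ with $\theta\in C_c^\infty([0,T))$ and $v\in X$. Then $\pi$ is admissible, and the identity holds for all $\psi\in\mathcal T$.*

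*Proof.* Fix $\theta$. For $\eta\in\operatorname{span}\{1,e_1,e_2,\dots\}$,
$$\Big|\int\theta\eta\,d\pi\Big|=\Big|\ell(\theta\mathcal B\eta)+\bar\eta\int\theta\,d\pi\Big|\le C_\theta\|\eta\|.$$
By density this holds for all $\eta\in C(\overline\Omega)$. So the measure $A\mapsto\int_{[0,T)\times A}\theta\,d\pi$ has an $L^2$ density. As $\theta$ is arbitrary, $\pi(I\times Z)=0$ for all Borel $I\subset[0,T)$ and all null Borel $Z$. For fixed null $Z$, the measure $\pi$ thus vanishes on all rectangles in $[0,T)\times Z$, hence on all its Borel subsets. So $\pi$ is admissible.

By approximation, the identity holds for $\theta\in W^{1,1}(0,T)$ vanishing near $T$, with $v\in X$ or $v\in V_0$. Given $\psi\in\mathcal T$, write $\psi=\psi_0+\mathcal B\eta$ with $\eta=\operatorname{div}\psi$.

The space $V_0$ embeds compactly in its $L^2$-closure, so it has a basis that is orthogonal in both $L^2$ and $H^1$. The partial sums of $\psi_0$ in this basis converge in $L^4V\cap W^{1,1}L^2$. Hence $\ell(\psi_0)=0$.

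Let $\eta^\varepsilon=e^{\varepsilon\Delta}\eta$, using the Neumann heat semigroup. Its eigenfunction expansion converges in $W^{1,1}H^2$, hence uniformly on $Q$. Thus $\int\eta^\varepsilon d\pi=\ell(\mathcal B\eta^\varepsilon)$. Finally, $\|\eta^\varepsilon\|_{L^\infty}\le\|\eta\|_{L^\infty}$ and $\eta^\varepsilon\to\eta$ in $W^{1,1}L^2$. Lemma 5 gives $\int\eta\,d\pi=\ell(\mathcal B\eta)$. ∎

### 2.3 The momentum equation without $p$

Assume items 1 and 2 of the Definition, and set
$$\Pi=\zeta\rho\,\xi+\Psi(\phi).$$
We have $p+\phi\mu=\alpha^{-1}q-\zeta\rho\mu$. Integration by parts gives
$$\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla\varphi-\big(\tfrac12|\nabla\phi|^2-\tfrac\omega2\phi^2\big)\operatorname{div}\varphi=-(L\phi,\varphi\cdot\nabla\phi).$$
Since $\zeta\nabla\rho=-\nabla\phi$, item 3 is equivalent to
$$\int_Q\operatorname{div}\varphi\,d\Pi=(\rho_0u_0,\varphi(0))+\int_0^T(\rho u,\partial_t\varphi)+\langle\mathcal K,\varphi\rangle\,dt,\tag{2.5}$$
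where
$$\langle\mathcal K,\varphi\rangle=(\rho u\otimes u,\nabla\varphi)-\mathcal A(\phi;u,\varphi)+(f,\varphi)+\zeta(L\phi,\operatorname{div}(\rho\varphi)).$$

By (2.2), (2.4) and $\|u\|_{L^4}^2\le C\|u\|^{1/2}\|u\|_{H^1}^{3/2}$, we have $\mathcal K\in L^{4/3}V'$. By Lemma 6, if (2.5) holds for all $\varphi=\theta v$ with $v\in X$, then it holds on all of $\mathcal T$.

Multiplying $\varphi$ by cutoffs in time, we obtain for every weak solution and a.e. $t$
$$(\rho u(t),\varphi(t))+\int_{Q_t}\operatorname{div}\varphi\,d\Pi=(\rho_0u_0,\varphi(0))+\int_0^t(\rho u,\partial_t\varphi)+\langle\mathcal K,\varphi\rangle.\tag{2.6}$$
Here $\varphi$ has the regularity required in $\mathcal T$ but need not vanish near $T$.

## 3. Proof of Theorem 1

### Step 1. The approximate problem

The functions $\phi^{(k)}=(1-\frac1k)e^{\Delta/k}\phi_0+\frac1k\bar\phi$ converge to $\phi_0$ in $H^1$ and satisfy $\max|\phi^{(k)}|<1$. Jensen's inequality gives $\int\Psi(\phi^{(k)})\le\int\Psi(\phi_0)$. Their eigenfunction expansions converge in $H^2$, hence uniformly. So we can choose $N_k\uparrow\infty$ and $\phi_{0,k}\in\bar\phi+Y_{N_k}$ with
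$$\phi_{0,k}\to\phi_0\text{ in }H^1,\qquad\max|\phi_{0,k}|<1,\qquad\int\Psi(\phi_{0,k})\le\int\Psi(\phi_0)+\tfrac1k.$$
Let $j_{0,k}$ be the $L^2$-projection of $\rho_0u_0$ onto $X_{N_k}$. Then $j_{0,k}/\rho(\phi_{0,k})\to u_0$ in $L^2$.

The Moreau envelopes $\Psi^{(k)}(s)=\min_r\{\Psi(r)+k|r-s|^2\}$ are nonnegative, convex and $C^{1,1}$, and they increase to $\Psi$. Choose $0<\varepsilon_k\le1/k$ with $\varepsilon_k\int(1-\phi_{0,k}^2)^{-3}\le1/k$. Put
$$\Psi_k(s)=\Psi^{(k)}(s)+\varepsilon_k(1-s^2)^{-3},\qquad|s|<1.$$
Let $E_k$ be the energy with $\Psi_k$ in place of $\Psi$. Its initial values satisfy $\limsup E_k(0)\le E(u_0,\phi_0)$.

We seek $\phi(t)\in\bar\phi+Y_{N_k}$ with $\max|\phi|<1$, and $j(t)\in X_{N_k}$, starting from $(\phi_{0,k},j_{0,k})$. With $u=j/\rho(\phi)$, we require
$$\partial_t\phi=\zeta\operatorname{div}j,\qquad(\partial_tu,\psi)+\zeta(\Psi_k'(\phi),\operatorname{div}\psi)=\langle\mathcal G(u,\phi),\psi\rangle\quad\text{for all }\psi\in X_{N_k},\tag{3.1}$$
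where
$$\langle\mathcal G(u,\phi),\psi\rangle=-(u\cdot\nabla u,\psi)-\mathcal A(\phi;u,\psi/\rho)+(f,\psi/\rho)+\zeta(L\phi,\operatorname{div}\psi).$$

We have $\partial_tu=\rho^{-1}\partial_tj+\rho^{-2}j\operatorname{div}j$, and the form $(\rho^{-1}\cdot,\cdot)$ is positive definite on $X_{N_k}$. Hence (3.1) is a system of ordinary differential equations of Carathéodory type, and it has a maximal solution. The fields $j$, $\nabla\phi$ and $\mathcal B\phi$ all belong to $X_{N_k}$.

### Step 2. Uniform estimates

*Testing with $j$.* The continuity equation holds exactly, so $(\partial_tu+u\cdot\nabla u,\rho u)=\frac d{dt}\int\frac12\rho|u|^2$. Using $\zeta\operatorname{div}j=\partial_t\phi$, we get
$$\frac d{dt}E_k+\mathcal A(\phi;u,u)=(f,u).\tag{3.2}$$
Since $|\phi|<1$, Gronwall's lemma, (1.4) and (2.4) yield
$$\|u\|_{L^\infty L^2}+\|u\|_{L^2H^1}+\|\phi\|_{L^\infty H^1}+\|\Psi_k(\phi)\|_{L^\infty L^1}\le C.\tag{3.3}$$

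For fixed $k$, the functions $\phi(t)$ are therefore uniformly Lipschitz, and $\int(1-\phi(t)^2)^{-3}$ is bounded. A Lipschitz function with values in $[-1,1]$ that attains $\pm1$ makes this integral infinite, because $d\le3$. By compactness and Fatou's lemma, $\sup_t\max|\phi(t)|<1$. Thus the solution exists on $[0,T]$.

*Testing with $\nabla\phi$.* Monotonicity of $\Psi_k'$ gives $(\Psi_k'(\phi),\Delta\phi)\le0$. Therefore
$$\zeta\|\Delta\phi\|^2\le\zeta\omega\|\nabla\phi\|^2+(\partial_tu+u\cdot\nabla u,\nabla\phi)+\mathcal A(\phi;u,\nabla\phi/\rho)-(f,\nabla\phi/\rho).$$
By (1.2),
$$(\partial_tu+u\cdot\nabla u,\nabla\phi)=\frac d{dt}(u,\nabla\phi)+\zeta\int\rho(\operatorname{div}u)^2+(u\cdot\nabla u-u\operatorname{div}u,\nabla\phi).$$
The last two terms are at most $C\|u\|_{H^1}^2$, by (2.3) with $\eta=\phi$. By (2.1) and (2.4), the $\mathcal A$-term is at most $C\|u\|_{H^1}\|\Delta\phi\|$. Integrating in time and using (3.3), we obtain
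$$\|\phi\|_{L^2H^2}\le C.\tag{3.4}$$

Now $\|\partial_t\phi\|\le C\|\rho u\|_{H^1}$ and $|(u\cdot\nabla u,\psi)|\le C\|u\|^{1/2}\|u\|_{H^1}^{3/2}\|\psi\|_{H^1}$. With (2.2) this gives
$$\|\partial_t\phi\|_{L^{4/3}L^2}+\|\mathcal G(u,\phi)\|_{L^{4/3}V'}\le C.\tag{3.5}$$
The constants in (3.3)–(3.5) depend on the data only as stated in Theorem 1, once $k$ is large.

*Testing with $\mathcal B\phi$.* We find
$$\zeta\iint\Psi_k'(\phi)(\phi-\bar\phi)=-\big[(u,\mathcal B\phi)\big]_0^T+\int_0^T\zeta(u,\mathcal B\operatorname{div}j)+\langle\mathcal G,\mathcal B\phi\rangle\le C.$$
Let $c_0=(1-|\bar\phi|)/2$. Convexity and $\Psi_k\ge0$ give $\Psi_k'(s)(\bar\phi\pm c_0-s)\le\Psi_k(\bar\phi\pm c_0)\le C$. Hence $c_0|\Psi_k'(s)|\le\Psi_k'(s)(s-\bar\phi)+C$, and
$$\|\Psi_k'(\phi)\|_{L^1(Q)}\le C.\tag{3.6}$$

### Step 3. Passage to the limit

Write $(u_k,\phi_k)$ for the approximate solution, and put $\rho_k=\rho(\phi_k)$, $\xi_k=\Psi_k'(\phi_k)$ and $\mathcal G_k=\mathcal G(u_k,\phi_k)$. Pass to a subsequence along which $u_k$ and $\phi_k$ converge weakly or weakly-$*$ in the spaces above. By the Aubin–Lions–Simon lemma, we may assume
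$$\phi_k\to\phi\quad\text{in }C([0,T];L^2)\cap L^2H^1\text{ and a.e.}$$

For fixed $v\in X$, equations (3.1), (3.5) and (3.6) bound $(u_k,v)$ in $W^{1,1}(0,T)$. So, if $P_N$ is the $L^2$-projection onto $X_N$, the sequence $P_Nu_k$ is precompact in $L^2(Q)$ for each $N$. By Rellich's theorem, $\|I-P_N\|_{H^1\to L^2}\to0$. It follows that
$$u_k\to u\quad\text{in }L^2(Q).$$

The coefficients $\nu(\phi_k)$, $\lambda(\phi_k)$, $m(\phi_k)$ converge boundedly and a.e. Passing to the limit in (1.3) gives $q[\phi_k,u_k]\rightharpoonup q[\phi,u]$ in $L^2H^1$. For $v\in X$ we have $v/\rho_k\to v/\rho$ in $L^2H^1$. Hence every term of $\int\theta\langle\mathcal G_k,v\rangle\,dt$ converges, and (3.5) gives
$$\mathcal G_k\rightharpoonup\mathcal G:=\mathcal G(u,\phi)\quad\text{in }L^{4/3}V'.$$

Since $\Psi_k\ge\Psi^{(l)}$ for $k\ge l$, we have $\liminf\Psi_k(\phi_k)\ge\Psi(\phi)$ a.e. Item 1 and the bounds in Theorem 1 follow.

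Along a further subsequence, $(u_k(t),\phi_k(t))$ converges in $L^2\times H^1$ for a.e. $t$. The time integral of (1.4) is a sum of squared $L^2$-norms of weakly convergent sequences. So (3.2), Fatou's lemma and weak lower semicontinuity give item 4.

By (3.6), we may assume that $\xi_k$ converges weakly-$*$ as measures on $[0,T]\times\overline\Omega$. Let $\xi$ be the restriction of the limit to $Q$. From (3.1),
$$\zeta\int_Q\operatorname{div}\psi\,d\xi=\ell(\psi):=(u_0,\psi(0))+\int_0^T(u,\partial_t\psi)+\langle\mathcal G,\psi\rangle\tag{3.7}$$
for $\psi=\theta v$ with $v\in X$. By Lemma 6, $\xi$ is admissible and (3.7) holds for all $\psi\in\mathcal T$.

### Step 4. Identification of $\xi$

Let $0\le\theta\in C_c^\infty([0,T))$, and test (3.1) with $\psi_k=\theta\mathcal B\phi_k$. We have $\psi_k\to\theta\mathcal B\phi$ in $C([0,T];V)$. Moreover,
$$\partial_t\psi_k=\theta'\mathcal B\phi_k+\theta\zeta\mathcal B\operatorname{div}(\rho_ku_k)$$
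converges strongly in $L^2(Q)$. Therefore $\zeta\iint\theta(\phi_k-\bar\phi)\xi_k\to\ell(\theta\mathcal B\phi)$. Since $\theta\mathcal B\phi\in\mathcal T$, (3.7) yields
$$\iint\theta\phi_k\xi_k\to\int\theta\phi\,d\xi.$$

We can now pass to the limit in the convexity inequality $\xi_k(\eta-\phi_k)\le\Psi_k(\eta)-\Psi_k(\phi_k)$. For continuous $\eta$ with $|\eta|\le c<1$, this gives
$$\int\theta(\eta-\phi)\,d\xi\le\iint\theta\big(\Psi(\eta)-\Psi(\phi)\big).\tag{3.8}$$
Approximating a.e. with respect to $dx\,dt+|\xi|$, we extend (3.8) to Borel $\eta$ with $|\eta|\le c$. For a Borel function $\eta:Q\to[-1,1]$, apply this to $c\eta$, use $\Psi(c\eta)\le\Psi(\eta)$, and let $c\uparrow1$. Thus (3.8) holds for all such $\eta$.

Let $\xi=\xi^a+\xi^s$ be the Lebesgue decomposition, and let $\Sigma$ be a Lebesgue-null Borel set carrying $\xi^s$. Write $\varsigma=d\xi^s/d|\xi^s|\in\{\pm1\}$.

First take $\eta=\varsigma$ on $\Sigma$ and $\eta=\phi$ elsewhere. Then $\int\theta(1-\varsigma\phi)\,d|\xi^s|\le0$, so $\phi=\varsigma$ holds $|\xi^s|$-a.e. Hence the positive and negative parts $\sigma_\pm$ of $\xi^s$ are concentrated on $\{\phi=\pm1\}$.

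Next take $\eta=r$ on $A\setminus\Sigma$ and $\eta=\phi$ elsewhere, where $A$ is any Borel set and $r\in(-1,1)$ is rational. We obtain $\xi^a(r-\phi)\le\Psi(r)-\Psi(\phi)$ a.e. The function $\Psi:[-1,1]\to[0,\infty]$ is continuous, so $\xi^a\in\partial\Psi(\phi)$ a.e.

With $\mu=-L\phi+\xi$ and $p=(q[\phi,u]-\mu)/\alpha$, item 2 holds.

### Step 5. The momentum equation

By §2.3 and linearity, it suffices to prove (2.5) for $\varphi=\theta v$ with $\theta\ge0$ and $v\in X$. We would like to take $\psi=\rho\varphi$ in (3.7), but its divergence need not belong to $\mathcal W$. We use an inner variation instead.

Let $y_s$ be the flow of $v$. It preserves $\overline\Omega$, because $v\cdot n=0$. Put $J_s=\det\nabla y_s$ and $U_sg=J_s\,(g\circ y_s)$. The operators $U_s$ form a strongly continuous group on $L^2$ and on $H^1$. For $g\in H^1$ they satisfy $\partial_sU_sg=\operatorname{div}(vU_sg)$. For $s\ne0$ define
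$$\psi_s=\frac{\theta v}s\int_0^sU_r\rho\,dr.$$
Then
$$\zeta\operatorname{div}\psi_s=\zeta\theta\,\frac{U_s\rho-\rho}s=\theta\,\frac{J_s-1}s\,\zeta\,(\rho\circ y_s)-\theta\,\frac{\phi\circ y_s-\phi}s.$$
In particular $\psi_s\in\mathcal T$.

As $s\to0$, we have $\psi_s\to\rho\varphi$ in $L^4V\cap W^{1,1}L^2$, so $\ell(\psi_s)\to\ell(\rho\varphi)$. Also $(J_s-1)/s\to\operatorname{div}v$ uniformly, and $\rho\circ y_s\to\rho$ in $L^1(|\xi|)$ by Lemma 5. By (3.7), the following two-sided limit exists:
$$\lim_{s\to0}\frac1s\int\theta(\phi\circ y_s-\phi)\,d\xi=\int\zeta\rho\operatorname{div}\varphi\,d\xi-\ell(\rho\varphi).$$
On the other hand, (3.8) with $\eta=\phi\circ y_s$ and a change of variables give
$$\int\theta(\phi\circ y_s-\phi)\,d\xi\le\iint\theta\,\Psi(\phi)(J_{-s}-1)=-s\iint\Psi(\phi)\operatorname{div}\varphi+O(s^2).$$
Using both signs of $s$, we see that the limit equals $-\iint\Psi(\phi)\operatorname{div}\varphi$. Thus
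$$\int\operatorname{div}\varphi\,d\Pi=\ell(\rho\varphi).$$

Finally, the continuity equation gives
$$(u\cdot\varphi,\partial_t\rho)=(\rho u,\nabla(u\cdot\varphi))=(u\cdot\nabla u,\rho\varphi)+(\rho u\otimes u,\nabla\varphi).$$
So $\ell(\rho\varphi)$ is exactly the right side of (2.5). This proves item 3 and Theorem 1. ∎

## 4. Proof of Theorem 2 and the Corollary

**Part (a).** Since $\phi\in C([0,T];L^2)$ and $\Psi(\phi)\in L^\infty L^1$, Fatou's lemma gives $\int\Psi(\phi(t))<\infty$ for every $t$. So $\{x:\phi(t,x)=1\}$ is null. As $\sigma_+$ is admissible and concentrated on $\{\phi=1\}$, it does not charge $\{t\}\times\overline\Omega$.

**Part (b).** Here $\Psi'$ is unbounded near $1$. Hence $\partial\Psi(1)=\emptyset$ and $\phi<1$ a.e.

Let $g(s)=\sqrt{\Psi'_-(s)}$ for $0<s<1$, where $\Psi'_-$ is the left derivative, and let $g(s)=0$ for $s\le0$. Then $g$ is nondecreasing. Since $g(\phi)^2\le|\xi^a|$, we have $g(\phi)\in L^2(Q)$. Put
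$$h(s)=\min\{g(s),(1-s)^{-1}\}.$$
We claim that $\int_0^1h=\infty$. Otherwise, monotonicity gives $(1-s)h(s)\le\int_s^1h\to0$. Then $h=g$ near $1$, which contradicts $\int_0^1g=\infty$.

Let $h_l=\min\{h,l\}$ and $H_l(s)=\int_0^sh_l^2$. The function $H_l$ is Lipschitz, and
$$0\le H_l(s)\le\int_0^\infty\min\{g(s),r^{-1}\}^2\,dr=2g(s).$$
Integration by parts gives
$$\iint h_l(\phi)^2|\nabla\phi|^2=-\iint H_l(\phi)\Delta\phi\le2\|g(\phi)\|_{L^2(Q)}\|\Delta\phi\|_{L^2(Q)}.$$
Letting $l\to\infty$, we find $h(\phi)\nabla\phi\in L^2(Q)$. By (1.2),
$$\iint h(\phi)|\partial_t\phi|\le C\|g(\phi)\|_{L^2(Q)}\|\operatorname{div}u\|_{L^2(Q)}+\|u\|_{L^2(Q)}\|h(\phi)\nabla\phi\|_{L^2(Q)}<\infty.$$

Hence, for a.e. $x$, the function $\phi(\cdot,x)$ is absolutely continuous, is less than $1$ at almost every time, and satisfies $\int_0^Th(\phi)|\partial_t\phi|\,dt<\infty$. Fix such an $x$ and a time $t_0$ with $\phi(t_0,x)<1$. If $\phi(t_1,x)=1$ for some $t_1\in[0,T]$, a change of variables gives
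$$\int_{\phi(t_0,x)}^1h_l\le\int_0^Th(\phi)|\partial_t\phi|\,dt\qquad\text{for all }l.$$
This contradicts $\int_0^1h=\infty$.

So $\{\phi=1\}\subset[0,T]\times Z$ for a null set $Z$. Admissibility gives $\sigma_+=0$. The proofs at $-1$ are the same. ∎

**Proof of the Corollary.** Suppose $\int_0^1g<\infty$. Then $(1-s)g(s)\to0$, so $\Psi'=o((1-s)^{-2})$ and $\Psi=o((1-s)^{-1})$. Hence the stated growth condition implies (1.5). Under (1.5), Theorems 1 and 2(b) give a weak solution with $\sigma_\pm=0$, so $\mu,p\in L^1(Q)$.

It remains to check the other requirements of [8, Definition 1.3] in the setting of that paper.

* By Cauchy–Schwarz, (1.5) implies $\Psi(\pm1)=\infty$. So $F(\phi_0)\in L^1$ already forces $|\bar\phi|<1$.
* Weak continuity of $\phi$ in $H^1$ follows from $\phi\in L^\infty H^1\cap C([0,T];L^2)$.
* Equation (1.3) reads $\alpha\Delta q=\operatorname{div}u$. So $q\in L^2H^2$, and the third equation of (1.1) holds a.e.
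* Since $|\nabla\ln\rho|\le C|\nabla\phi|$, the Bresch–Desjardins estimate required in [8] follows from the bounds in Theorem 1. ∎

## 5. Proof of Theorem 3

Let $\tilde\rho=\rho(\tilde\phi)$ and $\tilde\mu=-L\tilde\phi+\Psi'(\tilde\phi)$. Set
$$w=u-\tilde u,\qquad\delta=\phi-\tilde\phi=\zeta(\tilde\rho-\rho),\qquad z=\mathcal B\delta,\qquad R=\|w\|^2+\|\delta\|_{H^1}^2.$$
The function $R$ is essentially bounded, and constants below may depend on both solutions.

The mean of $\delta$ is zero, $z(0)=0$, and $\partial_tz=\zeta\mathcal B\operatorname{div}(\rho u-\tilde\rho\tilde u)$. Therefore
$$\|\partial_tz\|^2+\|z\|_{H^2}^2\le CR,\qquad\|z(t)\|^2\le C\int_0^tR.\tag{5.1}$$

Let $\mathcal D(v)=\mathcal A(\phi;u,v)-\mathcal A(\tilde\phi;\tilde u,v)$. By elliptic regularity, $\nabla q[\tilde\phi,\tilde u]$ is bounded. So (1.3) gives $\|\nabla(q[\phi,\tilde u]-q[\tilde\phi,\tilde u])\|\le C\|\delta\|$. The viscosities are Lipschitz, so $|\mathcal D(v)-\mathcal A(\phi;w,v)|\le C\|\delta\|\|v\|_{H^1}$. By (2.4),
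$$\mathcal D(w)\ge c\|w\|_{H^1}^2-CR,\qquad|\mathcal D(z)|\le CR^{1/2}\|w\|_{H^1}+CR.\tag{5.2}$$

### Relative energy

Define
$$\begin{aligned}\mathcal H&=E(u,\phi)-(\rho u,\tilde u)+\tfrac12(\rho,|\tilde u|^2)-E(0,\tilde\phi)-(\tilde\mu,\delta)\\&=\int_\Omega\tfrac12\rho|w|^2+\tfrac12|\nabla\delta|^2-\tfrac\omega2\delta^2+\Psi(\phi)-\Psi(\tilde\phi)-\Psi'(\tilde\phi)\delta.\end{aligned}$$
We have $\|\delta\|^2=-(\nabla\delta,z)$. Convexity, Poincaré's inequality and (5.1) then give
$$\mathcal H(t)\ge cR(t)-C\int_0^tR.\tag{5.3}$$

The field $a=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u-\zeta\nabla\tilde\mu$ is bounded. The momentum equation for $\tilde u$ gives
$$(f,w)=(\tilde\rho a,w)+\mathcal A(\tilde\phi;\tilde u,w).$$
By (1.2),
$$\frac d{dt}\tfrac12(\rho,|\tilde u|^2)=(\rho\tilde u,\partial_t\tilde u+u\cdot\nabla\tilde u),\qquad\frac d{dt}\big[E(0,\tilde\phi)+(\tilde\mu,\delta)\big]=(\partial_t\tilde\mu,\delta)-\zeta(\rho u,\nabla\tilde\mu).$$
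Combine these three identities with the energy inequality and with (2.6) for $\varphi=\tilde u$. For a.e. $t<T_0$ we obtain
$$\mathcal H(t)+\int_0^t\mathcal D(w)\le\int_{Q_t}\operatorname{div}\tilde u\,d\Pi+\int_0^t\Big[((\tilde\rho-\rho)a,w)-(\rho w,w\cdot\nabla\tilde u)+I\Big],\tag{5.4}$$
where
$$I=-\zeta(L\phi,\operatorname{div}(\rho\tilde u))-(\partial_t\tilde\mu,\delta)+\zeta(\rho\tilde u,\nabla\tilde\mu).$$

Let $P(s)=(\alpha^{-1}-s)\Psi'(s)+\Psi(s)$, so that $P'(s)=(\alpha^{-1}-s)\Psi''(s)\ge0$. Insert the formula for $\tilde\mu$ into $I$. Use (1.2) for $\tilde\phi$, the symmetry of $L$ on $H_n^2$, and $\zeta\rho+\delta=\zeta\tilde\rho$. This gives
$$I=(L\delta,\operatorname{div}(\delta\tilde u))-\big(P(\tilde\phi)+P'(\tilde\phi)\delta,\ \operatorname{div}\tilde u\big).$$
The first term is at most $CR$. Indeed, $|(L\delta,\eta)|\le C\|\delta\|_{H^1}\|\eta\|_{H^1}$, which handles $\eta=\delta\operatorname{div}\tilde u$, and
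$$(\Delta\delta,\tilde u\cdot\nabla\delta)=\int_\Omega\tfrac12|\nabla\delta|^2\operatorname{div}\tilde u-\nabla\delta\otimes\nabla\delta:\nabla\tilde u.$$
From (5.2)–(5.4) we conclude that
$$R(t)+\int_0^t\|w\|_{H^1}^2\le C\int_0^tR+C\,\big|\Pi-P(\tilde\phi)-P'(\tilde\phi)\delta\big|(Q_t).\tag{5.5}$$

### Relative pressure

On $\{|\phi|<1\}$ we have $\Pi=P(\phi)$. On $\{\phi=\pm1\}$, item 2 and the monotonicity of $P$ give $\pm(\Pi-P(\tilde\phi))\ge0$. Hence, as measures,
$$\delta\,(\Pi-P(\tilde\phi))=|\delta|\,|\Pi-P(\tilde\phi)|.$$
Let $c_1=(1-\max|\tilde\phi|)/2$. Use Taylor's formula on $\{|\delta|\le c_1\}$ and the last identity on $\{|\delta|>c_1\}$. We obtain
$$\big|\Pi-P(\tilde\phi)-P'(\tilde\phi)\delta\big|(Q_t)\le C\int_0^tR+C\Lambda(t),\qquad\Lambda(t):=\int_{Q_t}\delta\,d(\Pi-P(\tilde\phi)).\tag{5.6}$$

To estimate $\Lambda$, apply (2.6) with $\varphi=z$ to both solutions and subtract:
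$$\begin{aligned}\Lambda(t)=-(\rho u-\tilde\rho\tilde u,z)(t)+\int_0^t\Big[&(\rho u-\tilde\rho\tilde u,\partial_tz)+(\rho u\otimes u-\tilde\rho\tilde u\otimes\tilde u,\nabla z)-\mathcal D(z)\\&+\zeta(L\delta,\operatorname{div}(\rho z))-(L\tilde\phi,\operatorname{div}(\delta z))\Big].\end{aligned}$$
By (5.1), the first and last terms in the bracket are at most $CR$. The convective term is at most
$$C\int_\Omega(|w|^2+|w|+|\delta|)|\nabla z|\le C\|w\|\|w\|_{L^6}\|\nabla z\|_{L^3}+CR\le CR^{1/2}\|w\|_{H^1}+CR.$$
Since $H^2$ is an algebra,
$$|(L\delta,\operatorname{div}(\rho z))|\le C\|\delta\|_{H^1}\|\rho\|_{H^2}\|z\|_{H^2}\le C(1+\|\phi\|_{H^2})R.$$
Together with (5.1) and (5.2), these bounds give
$$\Lambda(t)\le CR(t)^{1/2}\Big(\int_0^tR\Big)^{1/2}+C\int_0^t\Big[(1+\|\phi\|_{H^2})R+R^{1/2}\|w\|_{H^1}\Big].$$

Insert this and (5.6) into (5.5), and apply Young's inequality. We obtain
$$R(t)\le C\int_0^t(1+\|\phi\|_{H^2})R\qquad\text{for a.e. }t<T_0.$$
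Gronwall's lemma gives $R=0$. ∎

## 6. Proof of Theorem 4

Choose a small ball $B$ with $\overline B\subset\Omega$. Choose a smooth function $h:\overline\Omega\to[0,1]$ that vanishes exactly on $\overline B$, equals $\exp(-1/\operatorname{dist}(x,B))$ just outside $\overline B$, and equals $1$ outside a slightly larger ball compactly contained in $\Omega$. Then
$$|\nabla h|\le C_\varepsilon h^{1-\varepsilon}\qquad\text{for every }\varepsilon\in(0,1).$$
Choose $j_*\in C_c^\infty(\Omega)^d$ such that $b:=\zeta\operatorname{div}j_*$ equals $1$ on an open neighbourhood $U$ of $\overline B$.

**Data for (a).** Let $t_*=0$, $\phi_0=1-h$ and $u_0=j_*/\rho_0$. These satisfy (A3), because $\Psi(1)<\infty$.

**Data for (b).** Choose $t_*\in(0,T)$ with $t_*\max|b|\le\frac12\min_{\overline\Omega\setminus U}h$. For $0\le t\le t_*$ put
$$\tilde\phi=1-h-(t_*-t)b,\qquad\tilde u=j_*/\rho(\tilde\phi).$$
These functions are smooth up to $t_*$, and so is $\tilde q=q[\tilde\phi,\tilde u]$. They satisfy (1.2) and the boundary conditions. For $t<t_*$ we have $-\frac12\le\tilde\phi<1$.

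Take $(u_0,\phi_0)=(\tilde u,\tilde\phi)(0)$. Define $f=0$ for $t\ge t_*$, and for $t<t_*$ set
$$f=\tilde\rho(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)-\operatorname{div}S(\tilde\phi,D\tilde u)+\alpha^{-1}\nabla\tilde q-\zeta\tilde\rho\,\nabla\big(-L\tilde\phi+\Psi_{\log}'(\tilde\phi)\big).$$
Then $(\tilde u,\tilde\phi)$ solves (1.1) for $t<t_*$. All terms in $f$ are bounded, except $\nabla\Psi'_{\log}(\tilde\phi)$ on $U$. There,
$$|\nabla\Psi_{\log}'(\tilde\phi)|\le\frac{C|\nabla h|}{h+t_*-t}\le C_\varepsilon(t_*-t)^{-\varepsilon}.$$
So $f\in L^rL^\infty$ for all $r<\infty$. By Theorem 3, applied with each $T_0<t_*$, every weak solution equals $(\tilde u,\tilde\phi)$ on $[0,t_*)$.

**Conclusion in both cases.** Every weak solution satisfies $\phi(t_*)=1-h\ge0$. Hence $\sigma_-(\{t_*\}\times\overline\Omega)=0$. Suppose that also $\sigma_+(\{t_*\}\times\overline\Omega)=0$. Then $|\Pi|(\{t_*\}\times\overline\Omega)=0$.

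Take $0\le\eta\in C_c^\infty(B)$ with $\int\eta=1$, and put $M(t)=(\phi(t),\eta)$. The function $M$ is absolutely continuous, $M\le1$, and $M(t_*)=1$. Apply (1.2), and then (2.6) with $\varphi=\nabla\eta$. For a.e. $t$,
$$M'(t)=-\zeta(\rho u(t),\nabla\eta)=-\zeta(\rho_0u_0,\nabla\eta)+\zeta\int_{Q_t}\Delta\eta\,d\Pi-\zeta\int_0^t\langle\mathcal K,\nabla\eta\rangle.$$

By our supposition, the right side is continuous at $t_*$. Its value there is $1$. In case (a) this is because $-\zeta(j_*,\nabla\eta)=(b,\eta)=1$. In case (b) it is because $M'=1$ on $(0,t_*)$.

Hence $M(t)>1$ for $t$ slightly larger than $t_*$, which contradicts $\phi\le1$. Therefore $\sigma_+(\{t_*\}\times\overline\Omega)>0$. ∎
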